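# Non-uniform deformations of nematic elastomers at all wavelengths

Claude

*Autonomous unpublished manuscript*

**Abstract**

We obtain the elastic free energy of an affine network of Gaussian nematic strands for arbitrary director and strain fields, without expanding in gradients. It is the relative entropy of two chain propagators. It is therefore non-negative, and vanishes only on soft deformations. From it we derive the complete square-gradient energy at finite strain, including strain gradients and a non-uniform director at crosslinking, and the harmonic energy at every wave vector. The negative Frank-like constants found by Terentjev, Warner and Verwey for a clamped sample are reduced by a factor of four and cannot destabilise it. Their splay and bend parts disappear when the network is free to shear. A twist instability of finite wavelength does occur under a large enough biaxial stretch, whatever the Frank constants, in states that the local theory finds absolutely stable.

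## I. Introduction

A nematic elastomer is a rubber whose strands are elongated, on average, along a director $\mathbf n$ that can rotate relative to the network. The coupling of chain shape to orientation gives these materials their spontaneous changes of length, their strain-induced director transitions and their soft elasticity [1–4]. For uniform states these effects follow from the neo-classical trace formula, in which the only molecular parameter besides the shear modulus is the chain anisotropy.

Real samples are often not uniform. They contain stripe domains [5,6], defects, or director patterns imprinted at crosslinking [7]. The usual treatment applies the trace formula point by point and adds the Frank energy of a liquid nematic. A strand has a finite size, however, and samples the director over the whole region it explores. The network must therefore have a curvature elasticity of its own.

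Terentjev, Warner and Verwey (TWV) [8] calculated this contribution to order $(\nabla\mathbf n)^2$. They found five constants, comparable in size to the Frank constants, with an overall negative sign. They suggested that these terms could produce textures in soft or highly strained samples. For an unstrained sample their expansion gave an instability at the mesh scale, where it could no longer be trusted. Their calculation corrects the second moment of the strand, but keeps its distribution Gaussian, leaves out the normalisation and discards strain gradients. Each of these omissions is of the same order as the terms retained.

Later theories have approached non-locality in other ways. The model of Ennis *et al.* [9], developed by Zhu *et al.* [10], sums the strand free energy over pairs of crosslinks, as we shall do. In the form given in Ref. [10] it uses a Gaussian weight with the step length taken at one end of the strand. Lu *et al.* [11] derived a non-local, network-mediated nematic interaction, and predicted oscillatory correlations, for undeformed networks in the high-temperature phase. The self-consistent field theory of Liu and Wang [12] allows inhomogeneous order but keeps the local trace formula for the elasticity. To our knowledge, the free energy of strands passing through a distorted director field has not been found beyond the approximation of TWV.

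That is the subject of this paper. Section II recalls the uniform theory and states the model. Section III gives the free energy for arbitrary textures, Eq. (7), and its complete gradient expansion, Eq. (14). Section IV gives the harmonic energy about any uniform state at any wavelength, Eq. (18). In the last Section we use these results to examine the instabilities proposed by TWV.

## II. Uniform nematic rubber elasticity

A strand of $N$ links of length $a$, with step length tensor $\ell$, has a span $\mathbf R$ with covariance

$$
L=\langle\mathbf{RR}\rangle=\tfrac13Na\,\ell=L_\perp\,[\,1+(\Delta-1)\,\mathbf{nn}\,],\qquad \Delta=\ell_\parallel/\ell_\perp=L_\parallel/L_\perp .\tag{1}
$$

We take $\Delta>1$, and write $L_0$ for the covariance at crosslinking. An affine deformation $\lambda$, with $\det\lambda=1$, changes the covariance of the quenched spans to $B=\lambda L_0\lambda^T$. Averaging the strand free energy over these spans gives the trace formula [1,2]

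$$
F_0=\tfrac12\mu\left[\mathrm{Tr}(BL^{-1})-3-\ln\det(BL^{-1})\right].\tag{2}
$$

Here $\mu=N_xk_BT$, and $N_x$ is the number of strands per unit volume. Soft deformations are those with $B=L$ [3,4].

In a clamped sample a small uniform rotation $\theta$ of the director costs $\frac12\mu c^2\theta^2$, where $c=(\Delta-1)/\sqrt\Delta$. For freely jointed chains $\ell_\perp=3a/(\Delta+2)$. With the monomer density $\rho=N_xN$, the natural scale of network curvature constants is then

$$
\mu c^2L_\perp=\rho k_BT\,a^2\,\frac{(\Delta-1)^2}{\Delta(\Delta+2)} ,\tag{3}
$$

which does not depend on the strand length.

We keep the physical assumptions behind Eq. (2). Crosslinks follow a volume-preserving displacement field. Strands are far from full extension, and all wavelengths are long compared with $a$, though not with the mesh size $a\sqrt N$. The magnitude of the nematic order is constant in space, so $\det L$ and $\det L_0$ are constants, which need not be equal. "Exact" below means exact within this model.

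To avoid surface terms we take the director and strain fields to be periodic, with an arbitrary cell. An overbar denotes the cell average. The total free energy is the sum of the network part calculated here and the Frank energy of the uncrosslinked melt, with constants $K_1,K_2,K_3>0$.

## III. Non-uniform director and strain fields

We first need the weight of a strand in a varying director field. Let $p(\mathbf u;\mathbf r)$ be the normalised distribution of the direction $\mathbf u$ of a link centred at $\mathbf r$. It is even in $\mathbf u$, with second moment $L(\mathbf r)/Na^2$. Adding one link acts on a function $f$ as

$$
\int d\mathbf u\;p(\mathbf u;\mathbf r+\tfrac a2\mathbf u)\,f(\mathbf r+a\mathbf u)
=f+\frac1N\left[\tfrac12\nabla\!\cdot\! L\nabla f+\tfrac18(\partial_i\partial_jL_{ij})f\right]+O(a^4\nabla^4).\tag{4}
$$

It is important that the director is taken at the centre of the link. Taking it at the starting point, as in Ref. [8], gives the operator $\frac12L_{ij}\partial_i\partial_j$. This is not self-adjoint, so the weight of a strand would depend on which end is called the first.

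The last term in the bracket is a scalar potential. It is cancelled by the pressure field that keeps the melt at uniform density, since free chains governed by $\nabla\cdot L\nabla$ alone fill space uniformly. The strands of the network are taken to feel the same field as the free chains. The weight of a long strand with ends at $\mathbf r,\mathbf r'$ is thus

$$
G_L(\mathbf r,\mathbf r')=\left\langle\mathbf r\left|\exp\left(\tfrac12\nabla\!\cdot\! L\nabla\right)\right|\mathbf r'\right\rangle .\tag{5}
$$

This kernel is symmetric, and its integral over $\mathbf r'$ is one. For any bounded, uniformly positive field $L$, continuous or not, Aronson's theorem [13] gives a constant $M$ such that, for all $t>0$,

$$
M^{-1}t^{-3/2}e^{-MR^2/t}\le G_{tL}\le M\,t^{-3/2}e^{-R^2/Mt},\qquad \mathbf R=\mathbf r'-\mathbf r.\tag{6}
$$

All the averages below therefore converge.

At crosslinking, the ends $\mathbf x,\mathbf x'$ of a strand are distributed according to $G_{L_0}(\mathbf x,\mathbf x')$. The initial director may be non-uniform. The deformation carries $\mathbf x$ to $\mathbf r(\mathbf x)$, with $\lambda=\partial\mathbf r/\partial\mathbf x$ bounded and $\det\lambda=1$. Changing variables gives

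$$
\int d\mathbf x\;\nabla_xf\cdot L_0\nabla_xf=\int d\mathbf r\;\nabla f\cdot B\,\nabla f,\qquad B(\mathbf r)=\lambda L_0\lambda^T ,
$$

and so $G_{L_0}(\mathbf x,\mathbf x')=G_B(\mathbf r,\mathbf r')$. In other words, the deformed distribution of ends is itself a chain propagator.

Now take the quenched average of $-k_BT\ln G_L$. We add the constant $\mu\,\overline{\int G_{L_0}\ln G_{L_0}}$, which depends on neither the deformation nor the current director. The free energy per unit volume becomes

$$
\boxed{\;F=\mu\;\overline{\int d\mathbf r'\;G_B(\mathbf r,\mathbf r')\,\ln\frac{G_B(\mathbf r,\mathbf r')}{G_L(\mathbf r,\mathbf r')}}\;}\tag{7}
$$

For uniform fields both kernels are Gaussian, and Eq. (2) is recovered.

Equation (7) is a relative entropy. Since $x\ln(x/y)\ge x-y$ and both kernels are normalised, $F\ge0$, with equality only if $G_B=G_L$. A positive self-adjoint operator has a unique self-adjoint logarithm, so equal kernels imply $\int\nabla f\cdot(B-L)\nabla f=0$ for all test functions $f$. Choosing localised, rapidly oscillating $f$ gives $B=L$ almost everywhere. Hence

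$$
F\ge0,\qquad F=0\iff\lambda L_0\lambda^T=L\ \text{ almost everywhere}.\tag{8}
$$

This holds for textures of any amplitude and wavelength, including those with sharp walls.

We next expand Eq. (7) for smooth, slowly varying fields. It is convenient to regard $L^{-1}$ and $B^{-1}$ as metrics, as is done in the geometrical form of the local theory [7,14]. Because $\det L$ is constant, $\nabla\cdot L\nabla$ is the Laplace–Beltrami operator of $L^{-1}$, and likewise for $B$. Let $\mathcal R^L_{ij}$ and $\mathcal R^B_{ij}$ be the Ricci tensors, and $\mathcal R^L,\mathcal R^B$ the scalar curvatures. The difference of the two Christoffel symbols,

$$
C^k_{ij}=\Gamma^k_{ij}[L^{-1}]-\Gamma^k_{ij}[B^{-1}],
$$

is a tensor. It satisfies $C^k_{kj}=0$, again because the determinants are constant.

Replace $L,B$ by $tL,tB$. The small parameter $t$ counts squares of gradients and is set to one at the end. Label a pair of nearby points by the midpoint $\bar{\mathbf r}$ and tangent vector $\mathbf v$ of the $B$-geodesic that joins them in unit time. The Minakshisundaram–Pleijel expansion reads

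$$
G_{tL}=\frac{e^{-d_L^2/2t}}{\sqrt{(2\pi t)^3\det L}}\left[1+\tfrac1{12}\mathcal R^L_{ij}v^iv^j+\tfrac t{12}\mathcal R^L+O(t^2+v^4)\right],\tag{9}
$$

where $d_L$ is the geodesic distance. Odd powers of $\mathbf v$ are absent because the kernel is symmetric.

On a compact manifold the relative error in Eq. (9) is uniform in a fixed neighbourhood of the diagonal [15]. We apply this to the period torus. By Eq. (6), periodic images and pairs outside a small fixed neighbourhood contribute only terms exponentially small in $1/t$. (The entropy of a single heat kernel was expanded by this method in Ref. [16].)

The geodesic flow preserves phase volume, and the exponential map has Jacobian $1-\frac16\mathcal R^B_{ij}v^iv^j+\dots$. Combining this with Eq. (9) for $B$, the distribution of ends is

$$
G_{tB}\,d\mathbf r\,d\mathbf r'=d\bar{\mathbf r}\,d\mathbf v\;P_{tB}(\mathbf v)\left[1-\tfrac1{12}\mathcal R^B_{ij}v^iv^j+\tfrac t{12}\mathcal R^B+O(t^2+v^4)\right],\tag{10}
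$$

where $P_{tB}$ is the centred Gaussian of covariance $tB(\bar{\mathbf r})$.

To find $d_L^2$ we minimise the $L$-action, starting from the $B$-geodesic with parameter $-\frac12\le\sigma\le\frac12$. In the metric $L^{-1}$ this path has acceleration $A^k=C^k_{ij}v^iv^j$. A displacement $\boldsymbol\delta(\sigma)$ that vanishes at the ends changes the action, to leading order, by $\int(|\dot{\boldsymbol\delta}|^2-2\mathbf A\cdot\boldsymbol\delta)\,d\sigma$, with products taken in that metric. The minimum is $-|\mathbf A|^2/12$, attained at $\boldsymbol\delta=\frac12(\frac14-\sigma^2)\mathbf A$. Therefore

$$
d_L^2=L^{-1}_{ij}v^iv^j+\tfrac1{24}\,v^iv^jv^kv^l\,\nabla^B_k\nabla^B_lL^{-1}_{ij}-\tfrac1{12}L^{-1}_{mn}A^mA^n+O(v^6),\tag{11}
$$

where $\nabla^B$ is the covariant derivative of $B^{-1}$. Also $d_B^2=B^{-1}_{ij}v^iv^j$ exactly.

We insert Eqs. (9)–(11) in Eq. (7) and average over $\mathbf v$. The terms of order $t^0$ give $\overline{F_0}$. The second term of Eq. (11) averages to a divergence, since $\nabla^BB=0$, and drops out. What remains at order $t$ is the cell average of

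$$
\begin{aligned}
&-\tfrac1{24}L^{-1}_{mn}C^m_{ij}C^n_{kl}\left(B^{ij}B^{kl}+2B^{ik}B^{jl}\right)\\
&-\tfrac1{12}\left[(BL^{-1}B-B)^{ij}\mathcal R^B_{ij}+B^{ij}(\mathcal R^L-\mathcal R^B)_{ij}+\mathcal R^L-\mathcal R^B\right].
\end{aligned}\tag{12}
$$

The first term in the square bracket is the product of $(d_L^2-d_B^2)/2t$ with the correction in Eq. (10). The others come from the prefactors in Eq. (9).

The two Ricci tensors are related by

$$
(\mathcal R^L-\mathcal R^B)_{ij}=\nabla^B_kC^k_{ij}-W_{ij},\qquad W_{ij}=C^k_{il}C^l_{jk}.\tag{13}
$$

Contracted with $B^{ij}$, the first term is a divergence, and the average is $-\overline{B^{ij}W_{ij}}$. When contracting with $L^{ij}$, we integrate by parts and use $\nabla^B_kL^{ij}=-C^i_{kl}L^{lj}-C^j_{kl}L^{il}$. The average is then $2\overline{L^{ij}W_{ij}}-\overline{L^{ij}W_{ij}}=\overline{L^{ij}W_{ij}}$.

Collecting terms, $F=\overline{F_0}+\overline{\Delta F}$ up to fourth order in gradients, where

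$$
\boxed{\begin{aligned}
\Delta F={}&-\frac{\mu}{24}\,L^{-1}_{mn}C^m_{ij}C^n_{kl}\left(B^{ij}B^{kl}+2B^{ik}B^{jl}\right)+\frac{\mu}{12}\,(B-L)^{ij}\,C^k_{il}C^l_{jk}\\
&-\frac{\mu}{12}\,\mathcal R^B_{ij}\left[(B-L)L^{-1}(B-L)\right]^{ij}.
\end{aligned}}\tag{14}
$$

This is the complete square-gradient energy, and it replaces the five-constant expression of TWV. If the director was uniform at crosslinking, $B^{-1}$ is flat and the last term vanishes. In that case

$$
\begin{aligned}
C^k_{ij}={}&\left(\partial_i\lambda\cdot\lambda^{-1}\right)_{kj}\\
&-\frac{\Delta-1}{2\Delta}\left[\delta_{km}+(\Delta-1)n_kn_m\right]\left[\partial_i(n_jn_m)+\partial_j(n_in_m)-\partial_m(n_in_j)\right].
\end{aligned}\tag{15}
$$

Strain gradients and director gradients thus enter through a single combination, in which they can cancel. Even at uniform strain, Eq. (14) contains terms quartic in $\lambda$, while the expression of TWV is quadratic.

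## IV. Distortions of arbitrary wavelength

Stability at the mesh scale cannot be decided from Eq. (14). We therefore return to Eq. (7) and expand in the amplitude of a distortion instead of its wave vector.

Consider a network formed in a uniform state and uniformly strained, with a uniform director along $\mathbf e_3$. Rescale lengths so that $L=1$. A physical wave vector $\mathbf q$ becomes $\mathbf k=L^{1/2}\mathbf q$, and $B$ becomes a constant matrix $1+E$, with eigenvalues $b_i=1+E_i$. For stretches $\lambda_i$ along the principal axes, with unchanged nematic order, $b_i=\lambda_i^2$.

Now perturb the director and add a volume-preserving displacement $\mathbf U$. Referring both kernels to the uniformly strained body leaves $B$ unchanged and replaces $L$ by

$$
(1+\nabla\mathbf U)^{-1}\,L(\mathbf n)\,(1+\nabla\mathbf U)^{-T}=1+\sqrt2\,H\cos(\mathbf k\cdot\mathbf r)+h_2+\dots\tag{16}
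$$

Here $H$ is of first order in the amplitude and $h_2$ of second order. Write the perturbed kernel as $P(\mathbf R)(1+\psi_1+\psi_2+\dots)$, with $P$ the unit Gaussian. The second-order energy is

$$
F^{(2)}=\mu\left\langle\tfrac12\psi_1^2-\psi_2\right\rangle ,
$$

averaged over position and over Gaussian spans of covariance $1+E$.

Averaging term by term is legitimate. Each $\psi_j$ is bounded by a polynomial in $R$, so for amplitude $\epsilon$ the series is asymptotic uniformly on $R^2\le M'\ln(1/\epsilon)$, for any fixed $M'$. For large $M'$ the remaining spans contribute $o(\epsilon^2)$, by Eq. (6).

The perturbation $He^{i\mathbf k\cdot\mathbf r}$ scatters the Fourier mode $\mathbf p$ to $\mathbf p+\mathbf k$ with amplitude $-\frac12\mathbf p\cdot H\cdot(\mathbf p+\mathbf k)$. Between scatterings a mode decays at the rate $p^2/2$. To return to real space we use

$$
Z_{\boldsymbol\alpha}=e^{\boldsymbol\alpha\cdot\mathbf R-\alpha^2/2}=\frac1{P(\mathbf R)}\int\frac{d\mathbf p}{(2\pi)^3}\,e^{i\mathbf p\cdot(\mathbf R-\boldsymbol\alpha)-p^2/2},
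$$

under which $\mathbf p$ becomes $i\boldsymbol\partial$, with $\boldsymbol\partial=\partial/\partial\boldsymbol\alpha$. The averages needed are

$$
\langle Z_{\boldsymbol\alpha}\rangle=e^{\boldsymbol\alpha\cdot E\cdot\boldsymbol\alpha/2},\qquad Z_{\boldsymbol\alpha}Z_{\boldsymbol\alpha'}=e^{\boldsymbol\alpha\cdot\boldsymbol\alpha'}Z_{\boldsymbol\alpha+\boldsymbol\alpha'} .
$$

For one scattering at contour position $\frac12+\sigma$, take the modes before and after to be $\mathbf p\mp\mathbf k/2$. Their combined decay factor is $\exp(-p^2/2-k^2/8+\sigma\,\mathbf p\cdot\mathbf k)$. This gives $\psi_1=\sqrt2\,\mathrm{Re}\,\Psi$, with

$$
\Psi=\tfrac12e^{i\mathbf k\cdot\bar{\mathbf r}-k^2/8}\int_{-1/2}^{1/2}\!d\sigma\;\hat O\,Z_{\boldsymbol\alpha}\Big|_{\boldsymbol\alpha=i\sigma\mathbf k},\qquad \hat O=\boldsymbol\partial\cdot H\cdot\boldsymbol\partial+\tfrac14\,\mathbf k\cdot H\cdot\mathbf k ,\tag{17}
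$$

where $\bar{\mathbf r}=(\mathbf r+\mathbf r')/2$.

Two kinds of term in $\psi_2$ survive the cell average. One is a single scattering by $\overline{h_2}$. The other is a scattering by $\pm\mathbf k$ followed, a contour distance $\tau$ later, by $\mp\mathbf k$. The latter has weight $1-\tau$ and decay factor $\exp(-p^2/2\mp\tau\,\mathbf p\cdot\mathbf k-\tau k^2/2)$, and the two signs contribute equally. Altogether,

$$
\begin{aligned}
\frac{F^{(2)}}{\mu}={}&-\tfrac12\mathrm{Tr}(\overline{h_2}E)\\
&+\tfrac18e^{-k^2/4}\iint d\sigma\,d\sigma'\;\hat O\hat O'\,e^{\boldsymbol\alpha\cdot\boldsymbol\alpha'+(\boldsymbol\alpha+\boldsymbol\alpha')\cdot E\cdot(\boldsymbol\alpha+\boldsymbol\alpha')/2}\Big|_{\boldsymbol\alpha=i\sigma\mathbf k,\ \boldsymbol\alpha'=-i\sigma'\mathbf k}\\
&-\tfrac14\int_0^1d\tau\,(1-\tau)\,e^{-\tau k^2/2}\left(\boldsymbol\partial\cdot H\cdot\boldsymbol\partial-i\,\mathbf k\cdot H\cdot\boldsymbol\partial\right)^2e^{\boldsymbol\alpha\cdot E\cdot\boldsymbol\alpha/2}\Big|_{\boldsymbol\alpha=-i\tau\mathbf k},
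\end{aligned}\tag{18}
$$

where $\hat O'$ acts on $\boldsymbol\alpha'$. This is valid for every strain, wave vector and polarisation. We evaluate it in three cases.

In the unstrained state $E=0$, and only the middle line survives. Put $w=k^2/4$, $\xi=2\sigma$ and $\xi'=2\sigma'$. The derivatives give

$$
\hat O\hat O'e^{\boldsymbol\alpha\cdot\boldsymbol\alpha'}=e^{w\xi\xi'}\left[2\,\mathrm{Tr}H^2+\xi\xi'\,|H\mathbf k|^2+\tfrac1{16}(1-\xi^2)(1-\xi'^2)(\mathbf k\cdot H\cdot\mathbf k)^2\right].
$$

The mean of $e^{w\xi\xi'}$ over the square $|\xi|,|\xi'|\le1$ is $\mathrm{Shi}(w)/w$, where $\mathrm{Shi}(w)=\int_0^w\sinh x\,dx/x$. The mean of $\xi\xi'e^{w\xi\xi'}$ is its derivative. Hence

$$
F^{(2)}=\tfrac14\mu\left[f_2\,\mathrm{Tr}H^2+2(f_1-f_2)\,|H\hat{\mathbf k}|^2+f_3\,(\hat{\mathbf k}\cdot H\cdot\hat{\mathbf k})^2\right],\tag{19}
$$

$$
f_1=e^{-w}\frac{\sinh w}{w},\qquad f_2=e^{-w}\frac{\mathrm{Shi}\,w}{w},\qquad
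f_3=\frac{w^2e^{-w}}8\iint_{-1}^{1}d\xi\,d\xi'\,(1-\xi^2)(1-\xi'^2)\,e^{w\xi\xi'}.\tag{20}
$$

All three functions are positive for $w>0$. At small $w$, $f_1$ and $f_2$ are both $1-w+O(w^2)$, and $f_3=O(w^2)$.

For the other two cases let $E$ be diagonal, and rotate the director by $\theta$ towards $\mathbf e_1$. From Eq. (1), in the rescaled units,

$$
L(\mathbf n)=1+c\,\theta\,(\mathbf e_1\mathbf e_3+\mathbf e_3\mathbf e_1)+\theta^2\left[(\Delta-1)\,\mathbf e_1\mathbf e_1-(1-\Delta^{-1})\,\mathbf e_3\mathbf e_3\right]+O(\theta^3).\tag{21}
$$

A twist wave has $\mathbf k\parallel\mathbf e_2$. It is odd under reflection of $x_1$ and also under reflection of $x_3$. No displacement wave along $\mathbf e_2$ has this symmetry, so none couples to it. We have $H\mathbf k=0$ and $\hat O\propto2\partial_1\partial_3$. The three lines of Eq. (18) then give, in order, the three terms of $\Phi$ in

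$$
F^{(2)}=\tfrac12\mu c^2\,\overline{\theta^2}\;\Phi(k),\qquad \Phi=\frac{E_3-\Delta E_1}{\Delta-1}+b_1b_3\,J-E_1E_3\,I .\tag{22}
$$

With $\tau=|s-s'|$,

$$
\begin{aligned}
J&=\iint_0^1ds\,ds'\;e^{-\frac12k^2[\,s(1-s)+s'(1-s')+b_2\tau^2\,]},\\
I&=\iint_0^1ds\,ds'\;e^{-\frac12k^2[\,\tau(1-\tau)+b_2\tau^2\,]}.
\end{aligned}\tag{23}
$$

For $s<s'$ the two exponents differ by $k^2s(1-s')\ge0$. The mean of this difference is $k^2/12$, and the mean exponent of $I$ is $-(1+b_2)k^2/12$. It follows that

$$
0\le I-J\le \frac{k^2}{12},\qquad 0\le1-I\le\frac{(1+b_2)k^2}{12},
$$

and both upper bounds are equalities at order $k^2$. Rearranging Eq. (22) as $\Phi=\Phi(0)-b_1b_3(I-J)-(b_1+b_3-1)(1-I)$, we find

$$
\Phi=\Phi(0)-\gamma k^2+O(k^4),\qquad \Phi(0)=\frac{\Delta b_3-b_1}{\Delta-1},\qquad \gamma=\frac{b_1b_3+(b_1+b_3-1)(1+b_2)}{12}.\tag{24}
$$

Moreover, $\Phi\ge\Phi(0)-\gamma k^2$ for all $k$ whenever $b_1+b_3\ge1$.

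This gives an independent check on Eq. (14). For a twist wave $C^1_{23}=C^3_{12}=-C^2_{13}=-c\theta'/2$, and Eq. (14) yields $-\frac12\mu c^2\gamma\,\theta'^2$, in agreement with Eq. (24). Note that $\gamma<0$ for $b_1=b_3=\frac13$, $b_2=9$. At finite strain the gradient energy can therefore have either sign.

A splay wave has $\mathbf k\parallel\mathbf e_1$, and couples to the shear displacement $U(x_1)\,\mathbf e_3$. With $\eta=c\theta-U'$, Eqs. (16) and (21) give a first-order perturbation $\eta(\mathbf e_1\mathbf e_3+\mathbf e_3\mathbf e_1)$ and

$$
h_2=(\Delta-1)\,\theta^2(\mathbf e_1\mathbf e_1-\mathbf e_3\mathbf e_3)+\eta^2\,\mathbf e_3\mathbf e_3 .
$$

The integrand of Eq. (17) is now a derivative with respect to $\sigma$, so that $|\Psi|^2=\overline{\eta^2}\,(4/k^2)R_3^2\sin^2(kR_1/2)$. The middle line of Eq. (18) is then $\frac12\overline{\eta^2}\,b_1b_3f_1(b_1w)$.

The integrand in the last line of Eq. (18) is

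$$
-\frac{4E_3\overline{\eta^2}}{k^2}\,(1-\tau)\,\frac{d^2}{d\tau^2}\,e^{-k^2(\tau+E_1\tau^2)/2}.
$$

After integrating by parts, that line contributes $-\frac12\overline{\eta^2}E_3\,[\,b_1f_1(b_1w)-1\,]$. Adding the first line,

$$
F^{(2)}_{\rm splay}=\tfrac12\mu\left[(\Delta-1)(b_3-b_1)\,\overline{\theta^2}+b_1f_1(b_1w)\,\overline{\eta^2}\right].\tag{25}
$$

For bend, $\mathbf k\parallel\mathbf e_3$ and the displacement is $U(x_3)\,\mathbf e_1$. Now $h_2=(1-\Delta^{-1})\theta^2(\mathbf e_1\mathbf e_1-\mathbf e_3\mathbf e_3)+\eta^2\mathbf e_1\mathbf e_1$, and the same steps give

$$
F^{(2)}_{\rm bend}=\tfrac12\mu\left[(1-\Delta^{-1})(b_3-b_1)\,\overline{\theta^2}+b_3f_1(b_3w)\,\overline{\eta^2}\right].\tag{26}
$$

## V. Discussion

The simplest case is a monodomain held at the shape and nematic order it had at crosslinking. By Eq. (8), the uniform state is the absolute minimum of the total free energy, however small the Frank constants. There is no instability at the mesh scale, or at any other.

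Equation (19) shows how this is compatible with negative gradient terms. Let $\chi$ be the angle between $\mathbf k$ and the director, and write the energy of a director wave as $\frac12D\,\overline{\theta^2}$. With all displacements suppressed, rotations normal to and within the plane of $\mathbf k$ and $\mathbf n$ have

$$
D_\perp=\mu c^2\left(f_1\cos^2\chi+f_2\sin^2\chi\right),\qquad D_\parallel=\mu c^2\left(f_1+\tfrac12f_3\sin^22\chi\right).\tag{27}
$$

Both begin as $\mu c^2(1-\frac14\mathbf q\cdot L\cdot\mathbf q)$. This corresponds to shifts of the Frank constants

$$
\delta K_1=\delta K_2=\frac{\delta K_3}{\Delta}=-\frac14\,\rho k_BT\,a^2\,\frac{(\Delta-1)^2}{\Delta(\Delta+2)} .\tag{28}
$$

The sign and the dependence on $\Delta$ are those found by TWV for clamped, freely jointed chains. The magnitude is one quarter of theirs. The negative shift is the beginning of a decay of $D$ towards zero: a strand averages over a rapidly varying director, and so anchors it less well.

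If displacements are allowed, they remove the components of $H$ that mix $\hat{\mathbf k}$ with a transverse direction. These enter Eq. (19) as separate positive squares, so the relaxed stiffnesses are

$$
D_\perp=\mu c^2f_2\sin^2\chi,\qquad D_\parallel=\mu c^2\left(f_1+\tfrac12f_3\right)\sin^22\chi .\tag{29}
$$

For pure splay and pure bend they vanish at all wavelengths. Only the twist shift in Eq. (28) remains, and its importance is measured by

$$
\tilde K=\frac{K_2}{\mu c^2L_\perp}.
$$

The intensity of thermal twist fluctuations is proportional to $1/(\tilde Kk^2+f_2)$. Now $f_2$ is an average of decaying exponentials of $k^2$, and so is convex in $k^2$, with initial slope $-\frac14$. The intensity therefore peaks at non-zero $k$ exactly when $\tilde K<\frac14$, and it never diverges. This is a counterpart, in the ordered phase, of the oscillatory correlations of Ref. [11].

There remain three situations in which the gradient terms might produce a texture.

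(i) *Soft deformations.* TWV suggested that along a soft path the negative gradient energy would be unopposed and could favour polydomains. Equation (8) shows that there is no such energy. Every soft texture has $F=0$, including stripes with sharp walls.

If the nematic order has changed since crosslinking in a uniform state, softness means $B=\zeta L$ with $\zeta=(\det L_0/\det L)^{1/3}$. Both kernels are then Gaussian in the material coordinates, and $F=\frac32\mu(\zeta-1-\ln\zeta)$ for every soft texture. Again none is preferred to the monodomain. When $\zeta>1$, as for freely jointed chains crosslinked in the isotropic phase, a non-soft twist can lower the network energy, because Eq. (22) gives $\Phi(\infty)=1-\zeta$. By the bound following Eq. (24), it cannot overcome the Frank energy unless $\tilde K<(3\zeta^2+\zeta-1)/12$.

(ii) *Extension across the director.* In Eqs. (25) and (26) the shear relaxes to $\eta=0$. The remaining stiffness is proportional to $b_3-b_1$ and independent of $k$. The strands thus change neither the threshold nor the curvature constant of these modes. At harmonic order, this supports the use of the bare Frank constants in the theory of stripe domains [6].

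(iii) *Biaxial extension in a plane containing the director.* Let $b_3\ge b_1\ge1$ and $b_2=1/b_1b_3$. DeSimone and Dolzmann [17] showed that the trace formula, minimised over $\mathbf n$, equals its quasiconvex envelope when the two largest singular values of $\lambda L_0^{1/2}$ have a ratio of at least $\sqrt\Delta$. That condition holds here. In the local theory, with or without Frank energy, no texture can lower the energy of the uniform state.

The non-local theory gives a different answer. Take an equibiaxial stretch $\Lambda$, so that $b_1=b_3=b=\Lambda^2$. The total twist stiffness, in units of $\mu c^2$, is

$$
\tilde Kk^2+\Phi,\qquad \Phi=1-b+b^2J-(b-1)^2I .\tag{30}
$$

It equals $b$ at $k=0$ and diverges as $k\to\infty$. If it vanishes as the stretch is increased, it must first do so at a finite, non-zero wave vector. By the bound following Eq. (24), this cannot happen while

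$$
b^2+(2b-1)(1+b^{-2})\le12\tilde K .\tag{31}
$$

To see that it does happen, define $j=\int_0^1e^{-k^2s(1-s)/2}\,ds$. Dropping $b_2$ from Eq. (23) gives $J\le j^2$. Using $e^{-x}\ge1-x$ on the factor containing $b_2$ gives $I\ge j-b_2k^2/12$. At $k^2=6$,

$$
j=e^{-3/4}\sum_{n\ge0}\frac{(3/4)^n}{n!\,(2n+1)}=0.6225\ldots,\qquad
\Phi\le-j(1-j)\,b^2+(2j-1)\,b+\tfrac32-j .
$$

The uniform state is therefore unstable whenever

$$
0.234\,b^2-0.246\,b-0.878>6\tilde K .\tag{32}
$$

Thus there is a finite threshold $\Lambda_c$ for every value of the Frank constant. For $\tilde K=1$, Eqs. (31) and (32) place it between $1.6$ and $2.45$.

At fixed $k$ and large $b$, we have $\Phi=-j(1-j)b^2+O(b)$, with $j(1-j)=k^2/12+O(k^4)$. Choosing $k$ small shows that the bound (31) is asymptotically sharp:

$$
\Lambda_c\simeq(12\tilde K)^{1/4}\qquad(\tilde K\to\infty).\tag{33}
$$

The same argument, with $b_1b_3$ in place of $b^2$, gives an instability at any fixed ratio $b_3/b_1\ge1$. By contrast, uniaxial extension along the director has $E_1<0<E_3$. Every term of Eq. (22) is then positive, and twist is stable.

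The instability comes from the term $-b_1b_3(I-J)$, which is quartic in the strain. A taut strand running obliquely in the plane of stretching can lower its free energy by bowing into layers where the director is tilted towards it. Strands along the two diagonals choose opposite layers, and both gain. TWV anticipated that large strains would favour textures, but this mechanism lies outside their quadratic expression.

By Eq. (3), $\tilde K$ and hence $\Lambda_c$ do not depend on the crosslink density, while the wavelength at onset scales as $a\sqrt N$. For long enough strands the instability therefore falls within the Gaussian regime. If $K_2\approx\rho k_BTa^2$, then $\tilde K\approx1.5$ for $\Delta=10$ and $\tilde K\approx20$ for $\Delta=1.5$. Strongly anisotropic networks are the best candidates. The signature would be a growing small-angle scattering peak, with wave vector normal to the stretched sheet.

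We have not excluded an oblique mode that becomes unstable earlier, so $\Lambda_c$ is an upper bound on the limit of stability. Nor have we found the amplitude of the modulated state.

The model also has limitations at the mesh scale. Junction fluctuations and entanglements are omitted, and can be expected to change the numerical coefficients. Incompressibility is imposed through $\det\lambda=1$. Requiring in addition a strictly uniform monomer density would introduce a further pressure field, in which $-\ln G$ is concave and over which $F$ is maximised. This can only raise $F$, so Eq. (8) would survive, although Eqs. (14) and (18) would acquire a non-negative addition. By reflection symmetry, that field does not couple at harmonic order to the twist, splay and bend waves of Eqs. (22), (25) and (26). The constants (28) and the thresholds (31)–(33) would be unchanged.
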